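\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GH}{d_{GH}}
\newcommand{\EH}{d_{EH}}
\newcommand{\GHs}{\mathcal{GH}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dis}{dis}

\title{Short proofs of the embeddability and non-embeddability theorems for subspaces of the Gromov-Hausdorff space}
\author{Claude}
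\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zava showed that the metric spaces with at most $n$ points form, under the Gromov-Hausdorff distance, a space of asymptotic dimension $n(n-1)/2$, which therefore embeds coarsely into a Hilbert space. We give a direct proof. The covers are written down in one step, using the pigeonhole principle, and their diameters are linear in the scale. We also reprove the two non-embeddability theorems of the same paper, which concern finite spaces of unbounded cardinality. Both follow from an averaging argument on smallest enclosing balls, which takes the place of Lafforgue's expanders. Apart from textbook facts, the only result we quote in the proofs is the Hex theorem.
\end{abstract}

{\footnotesize
\noindent MSC2020: 51F30, 46B85, 54F45.

\noindent Keywords: Gromov-Hausdorff distance, asymptotic dimension, Assouad-Nagata dimension, coarse embeddings, bi-Lipschitz embeddings, uniform convexity.
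\par}

\section{Introduction}

The Gromov-Hausdorff distance $\GH$ quantifies how far two metric spaces are from being isometric. In topological data analysis it serves to compare point clouds. As it is hard to compute, one often compares invariants of the clouds instead (see \cite{Mem}), preferably with values in a Hilbert space. Such an invariant should keep similar spaces close and send very different spaces far apart.

Coarse geometry makes this requirement precise. A map $\psi\colon X\to Y$ of metric spaces is a \emph{coarse embedding} if
\begin{equation}\label{eq:control}
\rho_-(d_X(x,x'))\leq d_Y(\psi(x),\psi(x'))\leq\rho_+(d_X(x,x'))\qquad\text{for all }x,x'\in X,
\end{equation}
where $\rho_\pm\colon[0,\infty)\to[0,\infty)$ and $\rho_-(t)\to\infty$ as $t\to\infty$. It is a \emph{bi-Lipschitz embedding} if one can take $\rho_-(t)=at$ and $\rho_+(t)=bt$ with $a,b>0$. Finite asymptotic dimension guarantees a coarse embedding into a Hilbert space (\cite{HigRoe,Yu}). Mitra and Virk applied this criterion to persistence diagrams (\cite{MitVir}), and Zava applied it to the Gromov-Hausdorff distance (\cite{Zav}).

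Our purpose is to give short proofs of the three theorems of \cite{Zav}. Write $\GHs^{<\omega}$ for the set of isometry classes of finite metric spaces with the metric $\GH$. Its subspaces $\GHs^{\leq n}$ and $\GHs^{<\omega}_{\leq R}$ consist of the spaces with at most $n$ points and of those with diameter at most $R$, respectively.

\begin{theoremintro}\label{thm:A}
For every $n\geq1$, $\asdim\GHs^{\leq n}=n(n-1)/2$, and $\GHs^{\leq n}$ admits a coarse embedding into a Hilbert space.
\end{theoremintro}

The upper bound is the main part of this theorem. In \cite{Zav} it is obtained in stages. A theorem of Radul and Shukel on hyperspaces is sharpened by an induction, in which covers are glued by the saturated unions of \cite{BelDra}. The map sending a space to its set of distances is then shown to be coarsely finite-to-one, and a dimension inequality for such maps (\cite{MiyVir}) concludes the proof. An induction with saturated unions also underlies the recent computation for persistence modules in \cite{MajMitVir}.

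Our proof needs none of these steps. Put $N=n(n-1)/2$, and paint consecutive intervals of the half-line cyclically with $N+1$ colours. The non-zero distances of a space with at most $n$ points must miss a colour. Among the spaces missing a given colour, being close generates an equivalence relation with bounded classes, and these classes are the required cover. The colouring is the classical shifted-grid device used to show that $\asdim\R^N\leq N$, and the use of distance sets and of rounded distances comes from \cite{Zav}. What we add is that the device can be applied directly to correspondences. For the lower bound we follow the known route through large cubes (\cite{IliIvaTuz,MitVir,Zav}), with an explicit choice of cubes.

\begin{theoremintro}\label{thm:B}
No uniformly convex Banach space admits a coarse embedding of $\GHs^{<\omega}$. This already holds for the isometry classes of finite subsets of $\R$, with either the Gromov-Hausdorff or the Euclidean-Hausdorff distance.
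\end{theoremintro}

\begin{theoremintro}\label{thm:C}
Let $R>0$. No uniformly convex Banach space, and in particular no Hilbert space, admits a bi-Lipschitz embedding of $\GHs^{<\omega}_{\leq R}$. This already holds for the isometry classes of finite subsets of $[0,R]$, with either distance.
\end{theoremintro}

In \cite{Zav}, Theorem \ref{thm:B} rests on Lafforgue's expanders (\cite{Laf}) and on a comparison of the two distances from \cite{MajVitWen}. Theorem \ref{thm:C} is proved there for finite-dimensional Hilbert spaces by a separate construction.

We derive both theorems from two facts. The first is that every finite metric space embeds isometrically into the space of finite subsets of the line. Universality results of this kind are known. Iliadis, Ivanov and Tuzhilin proved one for $\GHs^{<\omega}$ (\cite{IliIvaTuz}). Ostrovska and Ostrovskii studied universality as a route to non-embeddability, and embedded every $k$-point space isometrically into $\GHs^{\leq 2k+1}$ (\cite{OstOst}, see the account in \cite{NakYamZav}). Our version uses $k$ points, and modifies the Kuratowski-type constructions of \cite{WeiYamZav,Zav}.

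The second fact is that discrete tori do not embed into a uniformly convex space with common control functions. This is due to Mendel and Naor (\cite{MenNao}, see also \cite{Kal}), so we claim no novelty for the wider range of targets in Theorem \ref{thm:C}. We give an elementary proof. It adds one coordinate at a time and averages over the torus, as does the martingale argument of Eskenazis, Mendel and Naor (\cite{EskMenNao}), but it works with enclosing balls and needs no martingale inequality.

\smallskip

Section \ref{sec:background} collects what we need about the two distances. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:asdim}, \ref{sec:coarse} and \ref{sec:bilip}, respectively. In \S\ref{sub:assouad} we answer the questions of \cite{Zav} on the Assouad dimension.

\smallskip

{\bf Notation.} Metric spaces are non-empty, and we do not distinguish a space from its isometry class. We write $\dist(x,A)=\inf_{a\in A}d(x,a)$, and $d_H$ for the Hausdorff distance. Throughout, $N=n(n-1)/2$.

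\section{Background on the two distances}\label{sec:background}

Let $X$ and $Y$ be finite metric spaces. A \emph{correspondence} is a subset $\mathcal R\subseteq X\times Y$ that projects onto both factors. Its \emph{distortion} is
$$\dis\mathcal R=\max_{(x,y),(x',y')\in\mathcal R}\lvert d_X(x,x')-d_Y(y,y')\rvert.$$
We use the standard formula $\GH(X,Y)=\frac12\min_{\mathcal R}\dis\mathcal R$ (\cite[Theorem 7.3.25]{BurBurIva}).

Let $\D(X)=\{d_X(x,x')\mid x,x'\in X\}$ be the \emph{distance set} of $X$. The following well-known bound (see \cite{Mem}) is the only lower bound on $\GH$ that we need.

\begin{lemma}\label{lem:distances}
If $t\in\D(X)$, then $\dist(t,\D(Y))\leq2\GH(X,Y)$.
\end{lemma}
\begin{proof}
Write $t=d_X(x,x')$, and choose $(x,y)$ and $(x',y')$ in a correspondence of least distortion. Then $\lvert t-d_Y(y,y')\rvert\leq2\GH(X,Y)$.
\end{proof}

For finite sets $A,B\subseteq\R$, the \emph{Euclidean-Hausdorff distance} is $\EH(A,B)=\inf_g d_H(A,g(B))$, where $g$ ranges over the isometries of $\R$. The pairs $(a,b)$ with $\lvert a-g(b)\rvert\leq d_H(A,g(B))$ form a correspondence of distortion at most $2d_H(A,g(B))$. Hence
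\begin{equation}\label{eq:compare}
\GH(A,B)\leq\EH(A,B)\leq d_H(A,B).
\end{equation}

\section{Spaces with at most $n$ points: asymptotic dimension and coarse embedding}\label{sec:asdim}

A family of subsets of a metric space is \emph{$B$-bounded} if its members have diameter at most $B$. It is \emph{$r$-disjoint} if $d(u,v)>r$ whenever $u$ and $v$ lie in distinct members.

\begin{definition}
The \emph{asymptotic dimension} $\asdim Z$ of a metric space $Z$ is the least $k$ with the following property: for every $r>0$ there are $B\geq0$ and $k+1$ families, each $r$-disjoint and $B$-bounded, which together cover $Z$. Requiring $B$ to be a fixed multiple of $r$ defines the \emph{Assouad-Nagata dimension}.
\end{definition}

Since $\GHs^{\leq1}$ is a point, we assume that $n\geq2$. We begin with the lower bound, which uses the following combinatorial form of Brouwer's fixed point theorem.

\begin{theorem}[Hex theorem, \cite{Gal}]\label{thm:hex}
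Let $m,N\geq1$, and colour the points of $\{0,\dots,m\}^N$ with $N$ colours. Then two opposite faces are joined by a sequence of points of one colour in which consecutive points are at $\ell^\infty$-distance $1$.
\end{theorem}

\begin{lemma}\label{lem:lower}
$\asdim\GHs^{\leq n}\geq N$.
\end{lemma}
\begin{proof}
Fix $m\geq1$, and number the two-element subsets of $\{1,\dots,n\}$ from $1$ to $N$. For $x\in\{0,\dots,m\}^N$, let $X_x$ be the set $\{1,\dots,n\}$ in which the $k$-th pair has distance $2m(N+k)+x_k$. These numbers lie in $[L,2L]$ for $L=2m(N+1)$, so the triangle inequality holds. We claim that
\begin{equation}\label{eq:cube}
2\GH(X_x,X_y)=\lVert x-y\rVert_\infty.
\end{equation}
The identity correspondence gives $\leq$. The $k$-th distance of $X_x$ differs by $\lvert x_k-y_k\rvert\leq m$ from the $k$-th distance of $X_y$, and by at least $m$ from every other element of $\D(X_y)$. So Lemma \ref{lem:distances} gives $\geq$.

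Suppose that $N$ families, each $1$-disjoint and $B$-bounded, cover $\GHs^{\leq n}$, and take $m>2B$. Colour each $x$ by a family that covers $X_x$. Along the sequence given by Theorem \ref{thm:hex}, consecutive spaces are at distance $1/2$, so all of them lie in one member of one family. But the first and the last are at distance $m/2>B$, a contradiction.
\end{proof}

We now construct the covers.

\begin{proposition}\label{prop:upper}
For every $r>0$, $\GHs^{\leq n}$ is covered by $N+1$ families, each $r$-disjoint and $Nr$-bounded.
\end{proposition}
\begin{proof}
For $k\geq1$, give the interval $(2r(k-1),2rk]$ the colour $k\bmod(N+1)$. The point $0$ has no colour. Let $\mathcal C_i$ be the set of spaces in $\GHs^{\leq n}$ having no distance of colour $i$. A space with at most $n$ points has at most $N$ non-zero distances, so $\mathcal C_0,\dots,\mathcal C_N$ cover $\GHs^{\leq n}$.

Fix $i$. Removing the intervals of colour $i$ cuts $[0,\infty)$ into components, which we call \emph{blocks}. Two numbers in the same block differ by at most $2Nr$, and two numbers in different blocks differ by more than $2r$. Every distance of a space in $\mathcal C_i$ lies in a block.

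For $X,Y\in\mathcal C_i$, write $X\sim Y$ if there is a correspondence $\mathcal R\subseteq X\times Y$ such that
$$d_X(x,x')\text{ and }d_Y(y,y')\text{ lie in the same block for all }(x,y),(x',y')\in\mathcal R.$$
This condition holds for the identity and is preserved by inverting and composing correspondences. Hence $\sim$ is an equivalence relation. By the two properties of blocks, a correspondence of distortion at most $2r$ satisfies the condition, and one that satisfies it has distortion at most $2Nr$. Thus
$$\GH(X,Y)\leq r\quad\Longrightarrow\quad X\sim Y\quad\Longrightarrow\quad\GH(X,Y)\leq Nr.$$
So the equivalence classes form an $r$-disjoint, $Nr$-bounded family covering $\mathcal C_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Lemma \ref{lem:lower} and Proposition \ref{prop:upper} give $\asdim\GHs^{\leq n}=N$. The coarse embedding follows by a standard construction, which we include for completeness.

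For each $k\geq1$, take the families of Proposition \ref{prop:upper} with $r=2^k$. For each member $U$ of one of them, define the $1$-Lipschitz function
$$f_{k,U}(X)=\max\{0,\,2^{k-1}-\dist(X,U)\}.$$
By $2^k$-disjointness, at most one member of each family has $f_{k,U}(X)\neq0$. Fix a base point $X_0$ and set
$$\psi(X)=\Big(\frac{f_{k,U}(X)-f_{k,U}(X_0)}{k}\Big)_{k,U}.$$
For each $k$, the vectors $\psi(X)$ and $\psi(Y)$ differ in at most $2(N+1)$ coordinates. Therefore
$$\lVert\psi(X)-\psi(Y)\rVert_2^2\leq2(N+1)\,\GH(X,Y)^2\sum_{k\geq1}k^{-2}.$$
As $\psi(X_0)=0$, the map $\psi$ takes values in an $\ell^2$-space, and it is Lipschitz.

If $\GH(X,Y)\geq(N+1)2^k$, choose a member $U$ at scale $2^k$ containing $X$. Then $\dist(Y,U)\geq2^k$, so $f_{k,U}(Y)=0$, whereas $f_{k,U}(X)=2^{k-1}$. Hence $\lVert\psi(X)-\psi(Y)\rVert_2\geq2^{k-1}/k$, and this bound tends to infinity with $k$.
\end{proof}

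\begin{remark}
Since the bound in Proposition \ref{prop:upper} is linear in $r$, the Assouad-Nagata dimension of $\GHs^{\leq n}$ is also $N$. Moreover, that proof uses only that $d_X$ is non-negative, symmetric and zero on the diagonal. So it also gives the value $N$ for the pseudo-semi-metric spaces with at most $n$ points considered in \cite{Zav}.
\end{remark}

\section{The obstruction to coarse embeddings}\label{sec:coarse}

We first realise every finite metric space by subsets of the line.

\begin{lemma}\label{lem:line}
Let $(M,d)$ be a finite metric space. There are finite sets $A_x\subseteq[0,\infty)$, for $x\in M$, such that
$$\GH(A_x,A_y)=\EH(A_x,A_y)=d(x,y)\qquad\text{for all }x,y\in M.$$
\end{lemma}
\begin{proof}
Write $M=\{z_1,\dots,z_k\}$, where we may assume that $k\geq2$. Put $\Delta=\diam M$, $p_i=2^{i+1}\Delta$ and
$$A_x=\{p_i+d(x,z_i)\mid i=1,\dots,k\}.$$
The triangle inequality gives $d_H(A_x,A_y)\leq d(x,y)$. By \eqref{eq:compare}, it remains to show that $\GH(A_x,A_y)\geq d(x,y)$.

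The differences $p_i-p_j$ with $i>j$ are positive multiples of $4\Delta$. They are pairwise distinct, because the binary expansion of $2^i-2^j$ determines $i$ and $j$. In each of our sets, the distance between the $i$-th and the $j$-th point is within $\Delta$ of $p_i-p_j$.

Let $x=z_i$ and $y=z_j$ with $i>j$. That distance equals $t=p_i-p_j-d(x,y)$ in $A_x$, and $t+2d(x,y)$ in $A_y$. Every other element of $\D(A_y)$, including $0$, differs from $t$ by at least $4\Delta-2\Delta\geq2d(x,y)$. Hence $\dist(t,\D(A_y))=2d(x,y)$, and Lemma \ref{lem:distances} applies.
\end{proof}

A Banach space $E$ is \emph{uniformly convex} if for each $\eta\in(0,2]$ there is $\theta>0$ such that $\lVert(u+v)/2\rVert\leq1-\theta$ whenever $\lVert u\rVert,\lVert v\rVert\leq1$ and $\lVert u-v\rVert\geq\eta$. Asking this only of unit vectors gives the same notion (\cite[\S1.e]{LinTza}). With $\delta=\eta\theta/2$, we have
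\begin{equation}\label{eq:uc}
\lVert u\rVert,\lVert v\rVert\leq s\leq1\ \text{ and }\ \lVert u-v\rVert\geq\eta\quad\Longrightarrow\quad\lVert(u+v)/2\rVert\leq s-\delta.
\end{equation}
To see this, apply the definition to $u/s$ and $v/s$, and note that $s\geq\eta/2$.

Let $T_m^q=(\Z/2m\Z)^q$, with the metric given by the maximum of the cyclic distances of the coordinates. If $e_1,\dots,e_q$ are the standard generators, then $d(x,x+me_j)=m$.

\begin{proposition}\label{prop:torus}
Let $E$ be a uniformly convex Banach space and $m\geq1$. There is $q\geq1$ with the following property. If $f\colon T_m^q\to E$ satisfies $\lVert f(x)-f(y)\rVert\leq1$ whenever $d(x,y)=1$, then $\lVert f(x+me_j)-f(x)\rVert<4$ for some $x$ and $j$.
\end{proposition}
\begin{proof}
Take $\delta$ as in \eqref{eq:uc} for $\eta=1/m$, and fix $q>2m/\delta$. Given $f$, we replace $E$ by the span of the image of $f$. This space is finite-dimensional, so each non-empty finite set lies in a closed ball of least radius. For $x\in T_m^q$ and $0\leq j\leq q$, put
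$$Q_j(x)=x+\{0,1\}^j\times\{0\}^{q-j}.$$
Let $c_j(x)$ and $r_j(x)$ be the centre and the radius of a smallest ball containing $f(Q_j(x))$. Since $Q_j(x)$ contains $x$ and has diameter at most $1$, we have
$$\lVert c_j(x)-f(x)\rVert\leq r_j(x)\leq1.$$

Let $j\geq1$ and $y\in\{x,x+e_j\}$. Then $Q_{j-1}(y)\subseteq Q_j(x)$, so $r_{j-1}(y)\leq r_j(x)$. Moreover,
\begin{equation}\label{eq:centres}
r_j(x)-r_{j-1}(y)<\delta\quad\Longrightarrow\quad\lVert c_j(x)-c_{j-1}(y)\rVert<1/m.
\end{equation}
Indeed, $f(Q_{j-1}(y))$ lies within $r_j(x)$ of both centres. If these are at least $1/m$ apart, then by \eqref{eq:uc} it lies within $r_j(x)-\delta$ of their midpoint, so $r_{j-1}(y)\leq r_j(x)-\delta$.

The averages of $r_0,\dots,r_q$ over the torus lie in $[0,1]$. So for some $j\geq1$ the average of $r_j$ exceeds that of $r_{j-1}$ by at most $1/q$. Averages are invariant under translation, so the function
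$$x\longmapsto\sum_{t=0}^{m-1}\Big(\big[r_j(x+te_j)-r_{j-1}(x+te_j)\big]+\big[r_j(x+te_j)-r_{j-1}(x+(t+1)e_j)\big]\Big)$$
has average at most $2m/q<\delta$. Choose $x$ where its value is less than $\delta$. The $2m$ brackets are non-negative, so each is less than $\delta$. By \eqref{eq:centres}, each of the $2m$ steps of the sequence
$$c_{j-1}(x),\ c_j(x),\ c_{j-1}(x+e_j),\ c_j(x+e_j),\ \dots,\ c_{j-1}(x+me_j)$$
is shorter than $1/m$. Its ends are within $1$ of $f(x)$ and of $f(x+me_j)$, respectively. Hence $\lVert f(x+me_j)-f(x)\rVert<1+2+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $\psi$ maps the isometry classes of finite subsets of $\R$ into a uniformly convex space $E$, and satisfies \eqref{eq:control} for one of the two distances. Choose $b>\rho_+(1)$, and then an integer $m\geq1$ with $\rho_-(m)\geq4b$. Take $q$ from Proposition \ref{prop:torus}, and the sets $A_x$ from Lemma \ref{lem:line} for $M=T_m^q$. The map $f(x)=\psi(A_x)/b$ satisfies the hypothesis of Proposition \ref{prop:torus}. However, $\lVert f(x+me_j)-f(x)\rVert\geq\rho_-(m)/b\geq4$ for all $x$ and $j$, a contradiction.
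\end{proof}

\section{The obstruction to bi-Lipschitz embeddings}\label{sec:bilip}

A bound on the diameter does not remove the obstruction, because the sets $A_x$ can be rescaled.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $\psi$ is a bi-Lipschitz embedding, with constants $a$ and $b$, of the isometry classes of finite subsets of $[0,R]$ into a uniformly convex space $E$. Choose an integer $m\geq4b/a$, and take $q$ and the sets $A_x$, $x\in T_m^q$, as above. There is $\lambda>0$ such that $\lambda A_x\subseteq[0,R]$ for all $x$. Both distances between $\lambda A_x$ and $\lambda A_y$ equal $\lambda d(x,y)$. So $f(x)=\psi(\lambda A_x)/(\lambda b)$ is $1$-Lipschitz, while $\lVert f(x+me_j)-f(x)\rVert\geq am/b\geq4$ for all $x$ and $j$. This contradicts Proposition \ref{prop:torus}.
\end{proof}

\subsection{Questions on the Assouad dimension}\label{sub:assouad}

The \emph{Assouad dimension} $\dim_AZ$ is the infimum of the $\alpha>0$ for which there is $C$ such that, for all $r>0$ and $\beta\in(0,1]$, every ball of radius $r$ in $Z$ is covered by at most $C\beta^{-\alpha}$ sets of diameter at most $\beta r$. By Lemma \ref{lem:line} and rescaling, the spaces in Theorem \ref{thm:C} contain equilateral sets of every finite cardinality. So their Assouad dimension is infinite, as shown in \cite{Zav}.

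That paper ends by asking for the Assouad dimension of $\GHs^{\leq n}$ and of $\GHs^{\leq n}_{\leq R}=\GHs^{\leq n}\cap\GHs^{<\omega}_{\leq R}$, and whether it is finite. It notes the lower bound $N$. Lemma \ref{lem:distances} gives the matching upper bound.

\begin{proposition}
For $n\geq2$ and $R>0$, $\dim_A\GHs^{\leq n}=\dim_A\GHs^{\leq n}_{\leq R}=N$.
\end{proposition}
\begin{proof}
By \eqref{eq:cube} and rescaling, $\GHs^{\leq n}_{\leq R}$ contains a similar copy of every grid $\{0,\dots,m\}^N$. So both dimensions are at least $N$.

Conversely, fix $X\in\GHs^{\leq n}$, $r>0$ and $\beta\in(0,1]$. The closed $2r$-neighbourhood of $\D(X)$ is covered by at most $5(N+1)/\beta$ intervals of length $\beta r$. By Lemma \ref{lem:distances}, it contains $\D(Y)$ whenever $\GH(X,Y)\leq r$. List the points of such a $Y$ as $y_1,\dots,y_n$, with repetitions if necessary, and record for each $i<j$ one of the intervals containing $d_Y(y_i,y_j)$. There are at most $(5(N+1)/\beta)^N$ possible records. If two spaces have the same record, matching their lists gives a correspondence of distortion at most $\beta r$. Hence both dimensions are at most $N$.
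\end{proof}

We do not treat here the remaining question of \cite{Zav}, on bi-Lipschitz embeddings of $\GHs^{\leq n}$ and $\GHs^{\leq n}_{\leq R}$ into Hilbert spaces.

\end{document}
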